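\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of local and global well-posedness for the 2d periodic NLS with white noise potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs of Zachhuber's theorems on the multiplicative stochastic NLS on $\T^2$: Strichartz estimates, local well-posedness below the energy space, and global well-posedness of energy and strong solutions with polynomial growth of norms. The Strichartz estimates follow from the quadratic form of the Anderson Hamiltonian and one commutator bound, without paracontrolled calculus. The growth bound follows from a modified energy with a single correction term, built from the heat semigroup, and its exponent improves from $4+\delta$ to $2+\delta$.
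\end{abstract}

\section{Introduction}

We consider the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
(i\partial_t-H)u=-|u|^{2n}u\quad\text{on }\T^2=\R^2/\mathbb Z^2,\qquad u(0)=u_0,
\end{equation}
where $n\ge1$ is an integer and $H$ is the \emph{Anderson Hamiltonian}, formally $\Delta+\xi$ with $\xi$ a real spatial white noise. Because $\xi$ has regularity just below $-1$, the operator has to be renormalised. It is the norm resolvent limit of $\Delta+\xi_\varepsilon-c_\varepsilon$, where $\xi_\varepsilon$ is a mollification of $\xi$ and the constants $c_\varepsilon$ diverge. Adding a finite constant to $H$ multiplies solutions by a phase, so, as in \cite{Z}, we shift it and assume $A:=-H\ge1$.

Allez and Chouk \cite{AC} constructed $H$ with paracontrolled distributions, and Gubinelli, Ugurcan and Zachhuber \cite{GUZ} developed this approach for evolution equations. Another approach uses the exponential transform of Hairer and Labb\'e \cite{HL}. Debussche and Weber \cite{DW} applied it to the cubic equation and Tzvetkov and Visciglia \cite{TVa,TVb} to higher powers. It also gives a quick construction of the quadratic form of $H$, see Matsuda and van Zuijlen \cite{MvZ} and Mouzard and Ouhabaz \cite{MO}.

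The Strichartz estimates for $H$ of Zachhuber \cite{Z} and of Mouzard and Zachhuber \cite{MZ,MZ2} rest on a paracontrolled description of its domain. The exponential transform gave such estimates in \cite{TVb,DLTV} for the mollified operators, with constants diverging as $\varepsilon\to0$, and it is suggested in \cite{MZ2} that paracontrolled calculus is needed for $H$ itself. We show that on $\T^2$ the quadratic form suffices, and we also shorten the nonlinear theory.

Write $F(u)=|u|^{2n}u$. By a solution of \eqref{nls} we mean a solution of
\begin{equation}\label{mild}
u(t)=e^{itA}u_0+i\int_0^te^{i(t-\tau)A}F(u(\tau))\,d\tau .
\end{equation}
Well-posedness in a space $\mathcal X$ means that for $u_0\in\mathcal X$ there is a solution in $C([0,T];\mathcal X)$, unique in a stated class and depending continuously on $u_0$. It is global if $T$ is arbitrary. The energy is
\[
E(u)=\frac12\|A^{1/2}u\|_{L^2}^2+\frac1{2n+2}\int|u|^{2n+2}.
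\]
The following results hold for almost every $\xi$. They contain Theorems 1.1--1.4 of \cite{Z}.

\begin{theorem}[Strichartz estimates]\label{thm:str}
For $4\le r<\infty$ and $\delta>0$,
\[
\|e^{-itH}f\|_{L^r([0,1];L^r)}\lesssim\|f\|_{\cH^{(1+\delta)(r-3)/r}}.
\]
\end{theorem}

\begin{theorem}[Low-regularity solutions]\label{thm:lwp}
Let $1-\frac1{2n}<\sigma<1$. Then \eqref{nls} is well-posed in $\cH^\sigma$ up to the time $T=c(1+\|u_0\|_{\cH^\sigma})^{-4n}$, with uniqueness in $C([0,T];\cH^\sigma)\cap L^{2n}([0,T];L^\infty)$.
\end{theorem}

\begin{theorem}[Energy solutions]\label{thm:energy}
Equation \eqref{nls} is globally well-posed in $\cD(\sqrt{-H})$, with uniqueness in all of $C([0,T];\cD(\sqrt{-H}))$, and the energy is conserved.
\end{theorem}

\begin{theorem}[Strong solutions]\label{thm:strong}
Equation \eqref{nls} is globally well-posed in $\cD(H)$, with uniqueness in all of $C([0,T];\cD(H))$. For $\delta>0$ and $t\in\R$,
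\begin{equation}\label{growth}
\|Hu(t)\|_{L^2}\le C_\delta(E(u_0))\big(\|Hu_0\|_{L^2}+(1+|t|)^{2+\delta}\big).
\end{equation}
\end{theorem}

\begin{remark}
The argument differs from the earlier ones in three places.
\begin{enumerate}[i.]
\item The comparison of $H$ with $\Delta$ is Proposition \ref{prop:comm}, which only commutes a convolution with a H\"older function. It replaces the paracontrolled parametrisation of $\cD(H)$. The only dispersive input is the Gaussian kernel, whereas \cite{Z} uses the periodic estimates of \cite{BD}.
\item Continuity in the energy space comes from energy conservation by a classical argument, cf.\ \cite[Chapter 3]{Caz}. It replaces the nonlinear interpolation theorem used in \cite{Z}.
\item The modified energies in \cite{Z,TVa,TVb} follow Planchon, Tzvetkov and Visciglia \cite{PTV} and use the Leibniz rule for $\Delta$, so the noise produces many error terms. We also start from $\|\partial_tu\|_{L^2}^2$, but our correction uses only the positivity of $A$ and leaves two error terms. The exponent in \eqref{growth} is $4+\delta$ in \cite{Z}.
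\end{enumerate}
Besides textbook analysis, the proofs use one outside result, the convergence of the renormalised noise (Lemma \ref{lem:noise}), which is needed to define $H$.
\end{remark}

Section \ref{sec:flat} contains the estimate we need for the Laplacian, and Section \ref{sec:H} constructs $H$ and compares it with the Laplacian. Theorem \ref{thm:str} is proved in Section \ref{sec:str} and the other three theorems in Section \ref{sec:wp}.

\medskip
\noindent\textbf{Notations and conventions.}
The Sobolev spaces $W^{a,q}$ and $\cH^a=W^{a,2}$ and the Besov spaces $B^a_{q,r}$ and $\cC^a=B^a_{\infty,\infty}$ are on $\T^2$. We abbreviate $L^p([0,T];\mathcal X)$ to $L^p_T\mathcal X$, and similarly for $C_T\mathcal X$ and $C^1_T\mathcal X$. We put $D=-i\nabla$, so that $e^{2\pi ik\cdot x}$ has frequency $2\pi k$. Constants may depend on $n$, on the exponents and on the realisation of the noise.

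\section{A classical Strichartz estimate on the torus}\label{sec:flat}

The following lemma is of a well-known type. The use of time intervals of length $1/M$ at frequency $M$ is taken from Burq, G\'erard and Tzvetkov \cite{BGT}, and the formulation with a source term from Koch and Tzvetkov \cite{KT}.

\begin{lemma}\label{lem:flat}
Let $M\ge1$, $0<T\le1$ and $\kappa>0$. If $v\in C^1_TL^2$ has spatial frequencies of size at most $2M$, then
\[
\|v\|_{L^2_TL^\infty}\lesssim T^{\frac14}M^{\frac12+\kappa}
\big(\|v\|_{L^\infty_TL^2}+M^{-1}\|(i\partial_t-\Delta)v\|_{L^\infty_TL^2}\big).
\]
\end{lemma}

\begin{proof}
For $\Re z>0$ the convolution kernel of $e^{z\Delta}$ satisfies
\[
\Big|\frac1{4\pi z}\sum_{k\in\mathbb Z^2}e^{-|x-k|^2/(4z)}\Big|\lesssim\frac1{|z|}\Big(1+\frac{|z|^2}{\Re z}\Big).
\]
Let $U(t)=e^{(M^{-2}-it)\Delta}$ and let $J$ be an interval with $|J|\le1/M$. Taking $z=2M^{-2}-i(t-\tau)$ gives
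\[
\|U(t)U(\tau)^*\|_{L^1\to L^\infty}\lesssim(M^{-2}+|t-\tau|)^{-1},\qquad t,\tau\in J.
\]
By Schur's test in time and $TT^*$, we get $\|U(t)f\|_{L^2(J;L^\infty)}^2\lesssim\log(1+M^2|J|)\|f\|_{L^2}^2$. On frequencies of size at most $2M$ the operator $e^{-M^{-2}\Delta}$ has $L^2$ norm at most $e^4$, so there the same bound holds for $e^{-it\Delta}$. If $J\subset[0,T]$ and $S$ denotes the bracket in the statement, Duhamel's formula on $J$ now yields
\[
\|v\|_{L^2(J;L^\infty)}^2\lesssim\log(1+M^2|J|)\,S^2 .
\]
If $TM\le1$, take $J=[0,T]$ and use $\log(1+M^2T)\le MT^{1/2}$. Otherwise sum over at most $2TM$ intervals and use $TM\log(1+M)\lesssim T^{1/2}M^{1+2\kappa}$.
\end{proof}

\section{The Anderson Hamiltonian and its quadratic form}\label{sec:H}

Let $\xi_\varepsilon$ be the convolution of $\xi$ with a smooth compactly supported mollifier at scale $\varepsilon$. Let $X_\varepsilon$ be the mean zero solution of $-\Delta X_\varepsilon=\xi_\varepsilon-\langle\xi,1\rangle$, and set
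\[
c_\varepsilon=\mathbb E|\nabla X_\varepsilon|^2,\qquad
Z_\varepsilon=|\nabla X_\varepsilon|^2-c_\varepsilon+\langle\xi,1\rangle .
\]

\begin{lemma}[{\cite[Lemma 2.1]{DW}, after \cite{HL}}]\label{lem:noise}
There are real random distributions $X,Z$ such that $(X_\varepsilon,Z_\varepsilon)\to(X,Z)$ in probability in $\cC^{1-\kappa}\times\cC^{-\kappa}$ for every $\kappa\in(0,1)$.
\end{lemma}

We recall the construction of $H$ from \cite{MO}. Put $\rho=e^{2X}$ and
\begin{equation}\label{G}
Gv=-\nabla\cdot(\rho\nabla v)+(\lambda-Z)\rho v .
\end{equation}
The product estimates of Lemma \ref{lem:prod} give
\begin{equation}\label{Z}
\|Z\rho v\|_{\cH^{-\kappa}}\lesssim\|v\|_{\cH^\kappa},\qquad0<\kappa<1 .
\end{equation}
Thus $G:\cH^1\to\cH^{-1}$ is bounded and symmetric, and $|(Z\rho v,v)|\lesssim\|v\|_{L^2}\|v\|_{\cH^1}$. Since $\rho$ is bounded below, we can fix $\lambda$ so large that $(Gv,v)\ge c\|v\|_{\cH^1}^2+\|e^Xv\|_{L^2}^2$ with $c>0$. Then $u\mapsto(Ge^{-X}u,e^{-X}u)$ is a closed form on $L^2$ with dense domain $e^X\cH^1$. Let $A\ge1$ be its self-adjoint operator. By definition,
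\begin{equation}\label{weak}
G(e^{-X}u)=e^XAu\qquad\text{for }u\in\cD(A).
\end{equation}

To identify $A$, let $H_\varepsilon=\Delta+\xi_\varepsilon-c_\varepsilon$. By the product rule, $G_\varepsilon=e^{X_\varepsilon}(\lambda-H_\varepsilon)e^{X_\varepsilon}$ is given by \eqref{G} with $(X_\varepsilon,Z_\varepsilon)$ in place of $(X,Z)$. Along any sequence for which the convergence in Lemma \ref{lem:noise} is almost sure, $G_\varepsilon\to G$ in the norm of operators $\cH^1\to\cH^{-1}$. Hence
\[
(\lambda-H_\varepsilon)^{-1}=e^{X_\varepsilon}G_\varepsilon^{-1}e^{X_\varepsilon}\longrightarrow e^XG^{-1}e^X=A^{-1}
\]
in operator norm on $L^2$. The operator used in \cite{Z} is also such a resolvent limit \cite[Section 2]{GUZ}, with renormalisation constants that differ from $c_\varepsilon$ by a convergent quantity. So it equals $-A$ after the shift made in the introduction.

For $\sigma\in\R$ let $\cD^\sigma$ be the Hilbert scale with norms $\|A^{\sigma/2}u\|_{L^2}$. Thus $\cD^1=\cD(\sqrt{-H})$, $\cD^2=\cD(H)$, and $e^{itA}$ is unitary on each $\cD^\sigma$. By construction $\|u\|_{\cD^1}\sim\|e^{-X}u\|_{\cH^1}$.

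The next proposition says that, after a frequency cut-off, $e^{-X}$ intertwines $A$ and $-\Delta$ up to an error of essentially first order. Its proof is a commutator estimate in the manner of Friedrichs.

\begin{proposition}\label{prop:comm}
Fix $\phi\in C_c^\infty(\R^2)$ and $0<\kappa<1$. For $M\ge1$, $P=\phi(D/M)$ and $u\in\cD^2$,
\[
\|P(e^{-X}Au)+\Delta P(e^{-X}u)\|_{L^2}\lesssim M^\kappa\big(\|u\|_{\cD^1}+M^{-1}\|u\|_{\cD^2}\big).
\]
\end{proposition}

\begin{proof}
On periodic functions $P$ is the convolution over $\R^2$ with $K_M=M^2K(M\,\cdot)$, where $K$ is a Schwartz function. Hence
\[
[P,\rho]f(x)=\int_{\R^2}K_M(y)\big(\rho(x-y)-\rho(x)\big)f(x-y)\,dy,
\]
and the same holds for $[\partial_jP,\rho]$ with $\partial_jK_M$. As $|\rho(x-y)-\rho(x)|\lesssim|y|^{1-\kappa}$, we obtain
\[
\|[P,\rho]\|_{L^2\to L^2}\lesssim M^{\kappa-1},\qquad\|[\partial_jP,\rho]\|_{L^2\to L^2}\lesssim M^\kappa .
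\]
Put $v=e^{-X}u$ and $h=e^{-X}Au$, so that \eqref{weak} reads $\rho h=Gv$. Applying $P$ and moving $\rho$ to the left gives
\[
\rho\,(Ph+\Delta Pv)=-[P,\rho]h-\sum_{j=1}^2[\partial_jP,\rho]\partial_jv+P\big((\lambda-Z)\rho v\big).
\]
By \eqref{Z} the last term has $L^2$ norm $\lesssim M^\kappa\|v\|_{\cH^1}$. The right side therefore has $L^2$ norm $\lesssim M^{\kappa-1}\|h\|_{L^2}+M^\kappa\|v\|_{\cH^1}$, and we divide by $\rho$.
\end{proof}

\begin{lemma}\label{lem:D}
Let $0\le\sigma<1$ and $0<\kappa\le1$. Then
\begin{enumerate}[i.]
\item $\cD^\sigma=\cH^\sigma$ with equivalent norms;
\item $\|F(u)\|_{\cH^\sigma}\lesssim\|u\|_{\cD^1}^{2n+1}$;
\item $\cD^{1+\kappa}\hookrightarrow C(\T^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $e^X$ is an isomorphism $L^2\to L^2$ and $\cH^1\to\cD^1$, hence $\cH^\sigma\to\cD^\sigma$ by interpolation. It is also an automorphism of $\cH^\sigma$ by Lemma \ref{lem:prod}. This proves i.

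For ii, write $F(u)=e^{(2n+1)X}F(v)$ with $v=e^{-X}u\in\cH^1$. Since $|\nabla F(v)|\lesssim|v|^{2n}|\nabla v|$, the H\"older and Sobolev inequalities give $\|F(v)\|_{\cH^\sigma}\lesssim\|F(v)\|_{W^{1,q}}\lesssim\|v\|_{\cH^1}^{2n+1}$ for $q<2$ close to $2$.

For iii, Proposition \ref{prop:comm} gives $\|\Delta P(e^{-X}u)\|_{L^2}\lesssim M^{1/4}\|u\|_{\cD^2}$ for the Littlewood--Paley block $P$ at frequency $M$. So $e^{-X}$ is bounded from $\cD^2$ to $\cH^{3/2}$. Interpolating with $\cD^1\to\cH^1$, it is bounded from $\cD^{1+\kappa}$ to $\cH^{1+\kappa/2}\subset C(\T^2)$.
\end{proof}

\section{Strichartz estimates with white noise potential}\label{sec:str}

As in \cite{Z,MZ,TVb}, we treat the difference between the operator and the Laplacian as a source term on short time intervals. We decompose the data with the spectral projections of $A$, which commute with the flow.

\begin{theorem}\label{thm:gen}
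Let $2\le p,q\le\infty$ with $\frac1p+\frac1q\le\frac12$, and put $\gamma=1-\frac1p-\frac2q$. Let $a\ge0$ and $a+\gamma<\sigma<1$. For $0<T\le1$,
\[
\Big\|e^{itA}f+i\int_0^te^{i(t-\tau)A}g(\tau)\,d\tau\Big\|_{L^p_TW^{a,q}}
\lesssim T^{\frac1{2p}}\big(\|f\|_{\cH^\sigma}+\|g\|_{L^1_T\cH^\sigma}\big).
\]
If $q=\infty$, the function on the left belongs to $L^p_TC(\T^2)$.
\end{theorem}

Theorem \ref{thm:str} is the case $p=q=r$, $a=0$, with $\sigma$ close to $\gamma=1-3/r$.

\begin{proof}
By Minkowski's inequality and Lemma \ref{lem:D}.i we may assume $g=0$. Fix $\kappa>0$ with $\beta:=a+\gamma+3\kappa<\sigma$.

Suppose first that $\|f\|_{L^2}=1$ and $f=\mathbf 1_{[1,N]}(\sqrt A)f$ for some $N\ge1$. Put $u=e^{itA}f$ and $v=e^{-X}u$. At all times $\|u\|_{\cD^j}\le N^j$ for $j=0,1,2$, so $\|v\|_{L^2}\lesssim1$ and $\|v\|_{\cH^1}\lesssim N$. Choose a smooth $\chi$ equal to $1$ on the unit ball and supported in the ball of radius $2$. Write $v=\sum_Mv_M$, with $M\in\{N,2N,4N,\dots\}$ and
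\[
v_N=\chi(D/N)v,\qquad v_M=\big(\chi(D/M)-\chi(2D/M)\big)v\quad(M>N).
\]
Since $i\partial_tv=-e^{-X}Au$, the bounds on $u$ and $v$ and Proposition \ref{prop:comm} give
\[
\|v_M\|_{L^\infty_TL^2}\lesssim\frac NM,\qquad\|(i\partial_t-\Delta)v_M\|_{L^\infty_TL^2}\lesssim M^\kappa N .
\]
Lemma \ref{lem:flat} and Bernstein's inequality then give
\[
\|v_M\|_{L^2_TL^\infty}\lesssim T^{\frac14}M^{\frac12+2\kappa}\frac NM,\qquad\|v_M\|_{L^\infty_TL^\infty}\lesssim M\,\frac NM .
\]
By H\"older's inequality,
\[
\|v_M\|_{L^p_TL^q}\le\|v_M\|_{L^2_TL^\infty}^{\frac2p}\|v_M\|_{L^\infty_TL^2}^{\frac2q}\|v_M\|_{L^\infty_TL^\infty}^{1-\frac2p-\frac2q}
\lesssim T^{\frac1{2p}}M^{\gamma+2\kappa}\frac NM .
\]
Let $B=B^{a+\kappa}_{q,\infty}$. Then $\|v_M\|_B\lesssim M^{a+\kappa}\|v_M\|_{L^q}$, and multiplication by $e^X$ is bounded on $B$ by Lemma \ref{lem:prod}. As $\beta<1$,
\[
\|u\|_{L^p_TB}\lesssim T^{\frac1{2p}}\sum_MNM^{\beta-1}\lesssim T^{\frac1{2p}}N^\beta .
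\]

A general $f\in\cH^\sigma=\cD^\sigma$ is the sum of the pieces $\mathbf 1_{(N/2,N]}(\sqrt A)f$, $N=1,2,4,\dots$, whose $L^2$ norms are $\lesssim N^{-\sigma}\|f\|_{\cH^\sigma}$. The resulting bounds are summable because $\beta<\sigma$. Finally, $B$ embeds in $W^{a,q}$, and in $C(\T^2)$ when $q=\infty$.
\end{proof}

\section{Well-posedness of the nonlinear equation}\label{sec:wp}

We argue for positive times. The same arguments apply to negative times.

\subsection{Solutions below the energy space}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Equip $Y_T=C_T\cH^\sigma\cap L^{2n}_TC(\T^2)$ with the norm
\[
\|u\|_{Y_T}=\|u\|_{L^\infty_T\cH^\sigma}+T^{-\frac1{4n}}\|u\|_{L^{2n}_TL^\infty}.
\]
For $T\le1$, Lemma \ref{lem:D}.i and Theorem \ref{thm:gen} with $(p,q,a)=(2n,\infty,0)$ give
\[
\Big\|e^{itA}f+i\int_0^te^{i(t-\tau)A}g\,d\tau\Big\|_{Y_T}\le C_0\big(\|f\|_{\cH^\sigma}+\|g\|_{L^1_T\cH^\sigma}\big).
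\]
By Lemma \ref{lem:prod}.ii and H\"older's inequality in time, $\|u_1\cdots u_{2n+1}\|_{L^1_T\cH^\sigma}\lesssim T^{1/2}\prod_j\|u_j\|_{Y_T}$. Therefore
\begin{equation}\label{lip}
\|F(u)-F(\tilde u)\|_{L^1_T\cH^\sigma}\lesssim T^{\frac12}\big(\|u\|_{Y_T}+\|\tilde u\|_{Y_T}\big)^{2n}\|u-\tilde u\|_{Y_T}.
\end{equation}
Let $\|u_0\|_{\cH^\sigma}\le R$ and $T=c(1+R)^{-4n}$ with $c$ small. Then the right side of \eqref{mild} is a contraction of the ball of radius $2C_0R$ in $Y_T$, and its fixed point is a Lipschitz function of $u_0$. Uniqueness in the stated class follows from Gronwall's lemma, since two solutions with the same data satisfy
\[
\|u(t)-\tilde u(t)\|_{L^2}\lesssim\int_0^t\big(\|u\|_{L^\infty}+\|\tilde u\|_{L^\infty}\big)^{2n}\|u-\tilde u\|_{L^2}\,d\tau .\qedhere
\]
\end{proof}

\begin{remark}
The auxiliary space in \cite{Z} is $L^{2n}_TW^{1/n+\kappa,2n}\subset L^{2n}_TL^\infty$, with $\kappa$ small. For $n\ge2$, \eqref{lip} and Theorem \ref{thm:gen} with $p=q=2n$ show that the solution map is continuous into this space as well. For $n=1$ that space is $L^2_T\cH^{1+\kappa}$ and has to be replaced, because even the linear flow gains no regularity in the scale $\cH^\sigma$, $\sigma<1$.
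\end{remark}

\subsection{Global solutions in the energy space}

From now on $Y_T$ is defined with a fixed $\sigma\in(1-\frac1{2n+1},1)$. Then $\cH^\sigma\subset L^{4n+2}$, so $F:\cH^\sigma\to L^2$ is continuous. We first propagate the domain of $H$ by differentiating in time, following Kato \cite{K}. Here $F'(z)$ denotes the real-linear derivative of $F$ at $z\in\mathbb C$.

Consider the linear equation
\begin{equation}\label{lin}
w(t)=e^{itA}w_0+i\int_0^te^{i(t-\tau)A}L(\tau)w(\tau)\,d\tau,
\end{equation}
where $L(\tau,x)$ is a real-linear map of $\mathbb C$. By Picard iteration and Gronwall's lemma it has a unique solution in $C_TL^2$, which depends continuously on $(w_0,L)\in L^2\times L^1_TC(\T^2)$.

\begin{lemma}\label{lem:reg}
Let $T>0$ and let $u\in Y_T$ be a solution with $u_0\in\cD^2$. Then $u\in C_T\cD^2\cap C^1_TL^2$, the energy is conserved, and $w=\partial_tu$ solves \eqref{lin} with $w_0=i(Au_0+F(u_0))$ and $L=F'(u)$.
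\end{lemma}

\begin{proof}
Extend $u$ slightly beyond $T$ by Theorem \ref{thm:lwp}. For small $h>0$ the quotient $w^h=(u(\cdot+h)-u)/h$ solves \eqref{lin} with
\[
w_0^h=\frac{u(h)-u_0}h,\qquad L^h=\int_0^1F'\big((1-\theta)u+\theta u(\cdot+h)\big)\,d\theta .
\]
As $h\to0$, we have $w_0^h\to w_0$ in $L^2$ by \eqref{mild}. Also $L^h\to L$ in $L^1_TC(\T^2)$, because $F'$ is a polynomial of degree $2n$ and time translation is continuous in $L^{2n}_tC(\T^2)$. So $w^h$ converges in $C_TL^2$ to the solution $w$ of \eqref{lin}, and $u(t)-u_0=\lim\int_0^tw^h=\int_0^tw$. Thus $u\in C^1_TL^2$.

Differentiating \eqref{mild} in $\cD^{-2}$ gives
\begin{equation}\label{w}
w=i(Au+F(u)),
\end{equation}
so $Au\in C_TL^2$. Finally, $\frac d{dt}E(u)=\Re(Au+F(u),w)=\Re(-iw,w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\emph{Uniqueness.} A solution in $C_T\cD^1$ has $F(u)\in L^\infty_T\cH^\sigma$ by Lemma \ref{lem:D}.ii. It therefore lies in $Y_T$ by Theorem \ref{thm:gen}, and there uniqueness is known.

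\emph{Existence.} Approximate $u_0$ in $\cD^1$ by data in $\cD^2$. The corresponding solutions conserve energy, and converge to the local solution $u$ in $C_T\cH^\sigma$ for a time $T$ that depends only on an upper bound for $E(u_0)$. The energy, set equal to $+\infty$ outside $\cD^1$, is lower semicontinuous on $\cH^\sigma$. Hence $E(u(t))\le E(u_0)$. We can thus iterate with a fixed time step, and $u$ is global. Solving backwards from $u(t)$ gives the reverse inequality, so $E$ is conserved.

\emph{Continuity.} Let $u_0^k\to u_0$ in $\cD^1$ and $t_k\to t$. Iterating the local Lipschitz bound gives
\begin{equation}\label{conv}
u^k\to u\quad\text{in }Y_T\text{ for every }T.
\end{equation}
In particular $u^k(t_k)\to u(t)$ in $L^{2n+2}$ and, by the energy bound, weakly in $\cD^1$. Moreover
\[
E(u^k(t_k))=E(u_0^k)\to E(u_0)=E(u(t)).
\]
So the $\cD^1$ norms converge, and the convergence is strong. Thus $(t,u_0)\mapsto u(t)$ is continuous from $\R\times\cD^1$ to $\cD^1$. This gives both $u\in C_T\cD^1$ and continuous dependence in that space.
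\end{proof}

\subsection{Global strong solutions and the growth of their norms}

Well-posedness in $\cD^2$ now follows quickly. Existence and uniqueness are given by Theorem \ref{thm:energy} and Lemma \ref{lem:reg}. If $u_0^k\to u_0$ in $\cD^2$, then by \eqref{conv} the pairs $(w_0,L)$ of Lemma \ref{lem:reg} converge. Hence $\partial_tu^k\to\partial_tu$ in $C_TL^2$, and $u^k\to u$ in $C_T\cD^2$ by \eqref{w}.

It remains to prove \eqref{growth}. Fix a strong solution $u$ and $0<\kappa<\frac1{12}$. From here on constants may also depend on $E(u_0)$. Put
\[
w=\partial_tu,\qquad W=1+\|w\|_{L^2},\qquad V=n|u|^{2n-2}\bar u^2,\qquad w_s=e^{-sA}w\quad(s>0).
\]
Our modified energy is
\[
E^{(1)}(t)=\frac12\|w(t)\|_{L^2}^2+\Re\int_0^\infty Q(t,s)\,ds,\qquad
Q(t,s)=\int_{\T^2}V(t)\,\big(e^{-sA}w(t)\big)^2\,dx .
\]
The correction is a normal form in the sense of Shatah \cite{S}. We shall see that the derivative of $\frac12\|w\|_{L^2}^2$ involves $w^2$ and not $|w|^2$. Two modes of $w$ with eigenvalues $\mu,\mu'\ge1$ oscillate in $w^2$ at frequency $\mu+\mu'$, and we divide by this number using the classical formula $(\mu+\mu')^{-1}=\int_0^\infty e^{-s\mu}e^{-s\mu'}ds$. For a different use of the heat flow in modified energies, within the $I$-method, see \cite{Gav}.

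\begin{theorem}\label{thm:mod}
We have $|E^{(1)}-\frac12\|w\|_{L^2}^2|\lesssim W^\kappa$. The function $E^{(1)}$ is locally absolutely continuous, and
\[
\Big|\frac d{dt}E^{(1)}\Big|\lesssim m\,W^{\frac32+5\kappa}
\]
for a function $m(t)\ge0$ with $\int_Im\lesssim1$ on every interval $I$ of length one.
\end{theorem}

\begin{proof}
\emph{Step 1: size of the correction.} By energy conservation and Lemma \ref{lem:D}, both $\|u\|_{\cD^1}$ and $\|F(u)\|_{\cD^{1-\kappa}}$ are $\lesssim1$. So \eqref{w} gives
\begin{equation}\label{basic}
\|w\|_{\cD^{-1}}\lesssim1,\qquad W\sim1+\|u\|_{\cD^2}.
\end{equation}
Lemma \ref{lem:D}.iii and interpolation between $\cD^1$ and $\cD^2$ give $\|u\|_{L^\infty}\lesssim W^{\kappa/(4n)}$. The first claim follows, since
\[
\int_0^\infty|Q|\,ds\le\|V\|_{L^\infty}\int_0^\infty\|w_s\|_{L^2}^2\,ds=\frac12\|V\|_{L^\infty}\|w\|_{\cD^{-1}}^2\lesssim W^\kappa .
\]

\emph{Step 2: two bounds on $w_s$.} As $A\ge1$, the spectral theorem gives
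\begin{equation}\label{heat}
\|e^{-sA}f\|_{\cD^b}\lesssim e^{-s/2}s^{-\frac{b-a}2}\|f\|_{\cD^a},\qquad b\ge a.
\end{equation}
Interpolating between $\cD^{-1}$ and $L^2$ and using \eqref{basic}, we get
\begin{equation}\label{w2}
\|w_s\|_{L^2}\lesssim e^{-s/2}s^{-\frac14+2\kappa}\|w\|_{\cD^{-1/2+4\kappa}}\lesssim e^{-s/2}s^{-\frac14+2\kappa}W^{\frac12+4\kappa}.
\end{equation}
Next we claim that, on every interval $I$ of length one,
\begin{equation}\label{winf}
\|w_s\|_{L^2(I;L^\infty)}\lesssim s^{-\frac34-\kappa}.
\end{equation}
Indeed, $w_s=iAe^{-sA}u+ie^{-sA}F(u)$. By \eqref{heat}, the operator $Ae^{-sA}$ maps $\cD^{1-\kappa}$ to $\cD^{1/2+\kappa}=\cH^{1/2+\kappa}$ with norm $\lesssim s^{-3/4-\kappa}$. Apply it to \eqref{mild}, started at the left endpoint of $I$. Theorem \ref{thm:gen} with $(p,q,a)=(2,\infty,0)$ then bounds the first term. For the second, Lemma \ref{lem:D}.iii and \eqref{heat} give $\|e^{-sA}F(u)\|_{L^\infty}\lesssim\|e^{-sA}F(u)\|_{\cD^{3/2+2\kappa}}\lesssim s^{-3/4-\kappa}$.

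\emph{Step 3: the derivative.} Put
\[
g=F'(u)w=(n+1)|u|^{2n}w+\overline{Vw},
\]
which is continuous in time with values in $L^2$. By \eqref{lin}, the function $e^{-itA}w$ is $C^1$ in $L^2$ with derivative $ie^{-itA}g$. Hence
\begin{equation}\label{dw}
\frac d{dt}\,\frac12\|w\|_{L^2}^2=\Re\int ig\bar w=\Im Q(t,0).
\end{equation}
For $s>0$ it also follows that $w_s$ is $C^1$ in $(t,s)$ with values in $\cD^2\subset L^\infty$, and that $(\partial_t+i\partial_s)w_s=ie^{-sA}g$. Since $V$ is $C^1$ in time with values in $L^2$,
\[
R:=(\partial_t+i\partial_s)Q=\int_{\T^2}\big(\partial_tV\,w_s^2+2iVw_s\,e^{-sA}g\big)\,dx .
\]
The bound on $\|u\|_{L^\infty}$ gives $\|\partial_tV\|_{L^2}+\|V\|_{L^\infty}\|g\|_{L^2}\lesssim W^{1+\kappa}$, so
\[
|R|\lesssim W^{1+\kappa}\|w_s\|_{L^2}\big(1+\|w_s\|_{L^\infty}\big).
\]
By \eqref{w2},
\begin{equation}\label{R}
\int_0^\infty|R|\,ds\lesssim m\,W^{\frac32+5\kappa},\qquad
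m(t):=\int_0^\infty e^{-s/2}s^{-\frac14+2\kappa}\big(1+\|w_s(t)\|_{L^\infty}\big)\,ds,
\end{equation}
and by \eqref{winf},
\[
\int_Im\,dt\lesssim\int_0^\infty e^{-s/2}\big(s^{-\frac14+2\kappa}+s^{-1+\kappa}\big)\,ds\lesssim1 .
\]

Now integrate $\Re R=\partial_t\Re Q-\partial_s\Im Q$ over $[t_0,t_1]\times[\eta,1/\eta]$ and let $\eta\to0$. The limit is justified because $R$ is integrable, while $Q$ is continuous up to $s=0$ and decays exponentially in $s$, locally uniformly in $t$. The boundary term at $s=0$ is $\int_{t_0}^{t_1}\Im Q(t,0)\,dt$, so \eqref{dw} yields
\[
E^{(1)}(t_1)-E^{(1)}(t_0)=\Re\int_{t_0}^{t_1}\!\!\int_0^\infty R\,ds\,dt .
\]
Together with \eqref{R}, this proves the theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:strong}]
By Theorem \ref{thm:mod}, for a large constant $C$ the function $\Lambda=E^{(1)}+C$ satisfies $\Lambda\sim W^2$ and $|\Lambda'|\lesssim m\Lambda^{3/4+3\kappa}$. Thus $|(\Lambda^{1/4-3\kappa})'|\lesssim m$, and integration gives
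\[
W(t)\lesssim W(0)+(1+|t|)^{\frac2{1-12\kappa}} .
\]
By \eqref{basic}, this implies \eqref{growth} when $\kappa$ is small enough.
\end{proof}

\appendix
\section{Products in Besov spaces}

Write $\delta_yf=f(\cdot+y)-f$. For $0<a<1$ and $1\le q,r\le\infty$ we use the standard description
\[
\|f\|_{B^a_{q,r}}\sim\|f\|_{L^q}+\Big\||y|^{-a}\|\delta_yf\|_{L^q}\Big\|_{L^r(\{|y|\le1\},\,|y|^{-2}dy)},
\]
together with $\cH^a=B^a_{2,2}$ and $\cC^{-a}=(B^a_{1,1})^*$; see \cite[Chapter 3]{ST}.

\begin{lemma}\label{lem:prod}
For $0<a<b<1$ and any integer $\ell\ge2$,
\begin{enumerate}[i.]
\item $\|fg\|_{B^a_{q,r}}\lesssim\|f\|_{\cC^b}\|g\|_{B^a_{q,r}}$;
\item $\|f_1\cdots f_\ell\|_{\cH^a}\lesssim\sum_j\|f_j\|_{\cH^a}\prod_{k\ne j}\|f_k\|_{L^\infty}$;
\item $\|Zf\|_{\cH^{-a}}\lesssim\|Z\|_{\cC^{-a/2}}\|f\|_{\cH^a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\delta_y(fg)=f(\cdot+y)\,\delta_yg+g\,\delta_yf$ and H\"older's inequality give i and ii. They also give $\|fg\|_{B^a_{1,2}}\lesssim\|f\|_{\cH^a}\|g\|_{\cH^a}$. As $B^a_{1,2}\subset B^{a/2}_{1,1}$, the formula $\langle Zf,g\rangle=\langle Z,fg\rangle$ defines $Zf\in\cH^{-a}$ and proves iii.
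\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} R.~Allez and K.~Chouk, \emph{The continuous Anderson hamiltonian in dimension two}, arXiv:1511.02718.
\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.
\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.
\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{DLTV} A.~Debussche, R.~Liu, N.~Tzvetkov and N.~Visciglia, \emph{Global well-posedness of the 2D nonlinear Schr\"odinger equation with multiplicative spatial white noise on the full space}, arXiv:2301.10825.
\bibitem{DW} A.~Debussche and H.~Weber, \emph{The Schr\"odinger equation with spatial white noise potential}, Electron. J. Probab. 23 (2018), no.~28; arXiv:1612.02230.
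\bibitem{Gav} C.~Gavrus, \emph{Bilinear Strichartz estimates on the hyperbolic space and the cubic NLS}, arXiv:2610.32358.
\bibitem{GUZ} M.~Gubinelli, B.~Ugurcan and I.~Zachhuber, \emph{Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions}, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020), 82--149.
\bibitem{HL} M.~Hairer and C.~Labb\'e, \emph{A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$}, Electron. Commun. Probab. 20 (2015), no.~43.
\bibitem{K} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.
\bibitem{KT} H.~Koch and N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. 2003, no.~26, 1449--1464.
\bibitem{MvZ} T.~Matsuda and W.~van Zuijlen, \emph{Anderson Hamiltonians with singular potentials}, arXiv:2211.01199.
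\bibitem{MO} A.~Mouzard and E.~M.~Ouhabaz, \emph{A simple construction of the Anderson operator via its quadratic form in dimensions two and three}, arXiv:2309.02821.
\bibitem{MZ} A.~Mouzard and I.~Zachhuber, \emph{Strichartz inequalities with white noise potential on compact surfaces}, arXiv:2104.07940.
\bibitem{MZ2} A.~Mouzard and I.~Zachhuber, \emph{Nonlinear Schr\"odinger equations with spatial white noise potential on full space for $d\le3$}, arXiv:2604.15226.
\bibitem{PTV} F.~Planchon, N.~Tzvetkov and N.~Visciglia, \emph{On the growth of Sobolev norms for NLS on 2d and 3d manifolds}, arXiv:1607.08903.
\bibitem{ST} H.-J.~Schmeisser and H.~Triebel, \emph{Topics in Fourier Analysis and Function Spaces}, Wiley, 1987.
\bibitem{S} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.
\bibitem{TVa} N.~Tzvetkov and N.~Visciglia, \emph{Two dimensional nonlinear Schr\"odinger equation with spatial white noise potential and fourth order nonlinearity}, arXiv:2006.07957.
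\bibitem{TVb} N.~Tzvetkov and N.~Visciglia, \emph{Global dynamics of the 2d NLS with white noise potential and generic polynomial nonlinearity}, arXiv:2204.03280.
\bibitem{Z} I.~Zachhuber, \emph{Local and global well-posedness of 2d periodic multiplicative stochastic NLS}, arXiv:1911.01982.
\end{thebibliography}

\end{document}
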